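\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\bra}[2]{[{#1}\bullet{#2}]}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\medskip}

\begin{document}

\title{Extended Deformation of Kodaira Surfaces\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Poon's theorems on the extended deformations and
the mirror image of a primary Kodaira surface, with one correction. The
Maurer-Cartan equation is solved by factoring out an odd element, and the
weak Frobenius structure is found by a Legendre transform. As a
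supermanifold the extended Kuranishi space is smooth of dimension $6|6$.
Poon's four components appear when the squares of odd coordinates are
retained, and we derive them in that sense.
\end{abstract}

\section{Introduction}

Barannikov and Kontsevich enlarged the deformation theory of a complex
manifold so that its tangent space is the whole cohomology of polyvector
fields \cite{BK}. Merkulov extended their construction to differential
Gerstenhaber algebras with finite-dimensional cohomology \cite{Mer}. Such
an algebra has an extended Kuranishi space, whose smooth part is a weak
Frobenius manifold \cite{HM}. It also has an $F_\infty$-manifold, and two
geometric structures are called mirror images when their
$F_\infty$-manifolds are isomorphic.

Poon worked out this theory for primary Kodaira surfaces \cite{Poon}. He
used the sheaf cohomology of the elliptic fibration, Nomizu's theorem,
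tables of Schouten brackets, Merkulov's general theory of the product, and
a computation of products pair by pair. We use a dimension count, a
factorization and a change of variables.

His first main theorem says that the extended Kuranishi space has four
components and a non-trivial weak Frobenius structure. (We refer to the
arXiv version throughout.) \emph{As a statement about supermanifolds, the
claim of four components is not correct.} Each coefficient of his
obstruction field contains the square of an odd coordinate, so the field is
zero. We prove the corrected statement, and we also prove the original one
under the convention in which it was computed.

\medskip

\noindent{\bf Main Theorem I.\ } Let $N$ be a primary Kodaira surface.
\begin{enumerate}
\item Its extended Kuranishi space is the smooth formal supermanifold
$\CC^{6|6}$.
\item This space has a non-trivial weak Frobenius structure. In suitable
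coordinates, the structure constants are those of the ring
$\oplus_{p,q}H^q(N,\wedge^p\mathcal{T}_N)$.
\item If the squares of odd coordinates are retained in the obstruction
field and the coordinates are read as complex numbers, as in \cite{Poon},
one obtains four components. Two are linear, $\CC^{6|4}$ and $\CC^{5|4}$.
The other two lie in the complement of an odd hyperplane in $\CC^{5|5}$ and
in $\CC^{4|4}$. The product descends to a non-trivial weak Frobenius
structure on this $\CC^{5|5}$.
\end{enumerate}

The three parts are proved in Sections \ref{solving}, \ref{product} and
\ref{four}. As in \cite{Poon}, non-trivial means that there are non-zero
products other than those with the unit. The second theorem needs no
correction.

\medskip

\noindent{\bf Main Theorem II.\ } Let $(N,J)$ be a primary Kodaira surface.
The invariant symplectic forms on $N$ make up a non-empty family, and each
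of them is a mirror image of $(N,J)$.

\medskip

This is proved in Section \ref{mirror}. The algebra on four generators used
below, its two geometric realizations, and the form of the Maurer-Cartan
solution are due to Poon. The averaging argument is standard for
nilmanifolds; see \cite{CF}. The odd Legendre transform is a known way of
passing from Maurer-Cartan elements to closed forms \cite{KV} \cite{KTV},
and we apply it to two of the four generators. Constancy of the product in
degree-two directions is studied in \cite{GPR} \cite{Poon2}. Smoothness can
also be deduced from the abstract Bogomolov-Tian-Todorov theorem \cite{KKP}
\cite{Iac}, and the constant product in part 2 parallels an operadic theorem
of Guan and Muro on Poisson manifolds \cite{GM}. Our proofs use none of
these general theorems.

\section{Differential Gerstenhaber Algebra of Kodaira Surfaces}

A differential Gerstenhaber algebra (DGA) is a differential graded
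commutative algebra with a Lie bracket of degree $-1$, of which the
differential is a derivation. Writing $\tilde f$ for the degree of $f$, we
have $\bra{f}{g}=-(-1)^{(\tilde f+1)(\tilde g+1)}\bra{g}{f}$, and
$\bra{f}{\cdot\,}$ is a derivation of the product of degree $\tilde f-1$.
We often omit the wedge sign.

\subsection{An algebra on four generators}

Let $A$ be the complex exterior algebra on elements $a,b,x,y$ of degree
one. The only non-zero differential and bracket among the generators are
\begin{equation}\label{model}
dx=ab,\qquad \bra{y}{x}=-\bra{x}{y}=a.
\end{equation}
The operator $d$ kills every monomial except $x$ and $yx$, which it sends to
$ab$ and $-aby$. Hence the other twelve monomials
\begin{equation}\label{basis}
1,\ ay,\ yb,\ ax,\ xb,\ ayxb;\qquad y,\ a,\ b,\ yxb,\ axb,\ ayx
\end{equation}
represent a basis of $H(A)$. Denote their span by $\hh$.

\subsection{Kodaira surfaces}

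We use two classical facts about a primary Kodaira surface $N$. First, it is
a compact quotient of $\CC^2$ by a freely acting discrete group of maps of
the form $(z,w)\mapsto(z+\lambda,\,w+\bar\lambda z+\nu)$
\cite[Theorem 19]{Kod}. Second, its Betti numbers are $1,3,4,3,1$, and
$b_k=\sum_{p+q=k}h^{p,q}$, as on any compact complex surface
\cite[V.5, IV.2]{BHPV}.

The following forms and their dual vector fields descend to $N$:
\[
\omega=dz,\quad \rho=dw-\bar z\,dz,\qquad
T=\partial_z+\bar z\,\partial_w,\quad W=\partial_w.
\]
A tensor is \emph{invariant} if it has constant coefficients in this frame
and its conjugate.

Let $dG(N,J)$ be the DGA of $(0,q)$-forms with values in $(p,0)$-vectors,
with the operator $\dbar$ and the Schouten bracket. Its invariant part is
generated by
\[
(a,b,x,y)=(\bar\omega,\,W,\,T,\,\bar\rho).
\]
The coordinate formulas give $\dbar T=\bar\omega\wedge W$ and
$\bra{T}{\bar\rho}=-T(z)\,d\bar z=-\bar\omega$. The remaining differentials
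and brackets of generators vanish. So the invariant part is $A$.

\begin{lemma}\label{qis}
Let $L$ be either $dG(N,J)$ or the complex de Rham algebra of $N$. If the
invariant part of $L$ is identified with $(A,d)$, then the inclusion
$A\to L$ is a quasi-isomorphism.
\end{lemma}

\bproof We have $L=C^\infty(N)\otimes A=A\oplus A'$, where $A'$ consists of
the elements whose coefficients have mean zero for Lebesgue measure. The
differential of a function $f$ has coefficients among
$Tf,Wf,\bar Tf,\bar Wf$. These have mean zero, because the four vector
fields are divergence free. Thus $A'$ is a subcomplex, and
$H(L)=H(A)\oplus H(A')$.

In the de Rham case, $\dim H(L)=\sum b_k=12$. In the other case, the form
$dz\wedge dw$ identifies $\wedge^p\mathcal{T}_N$ with $\Omega^{2-p}_N$, so
$\dim H(L)=\sum h^{p,q}=12$. Since $\dim H(A)=12$, we get $H(A')=0$.
\eproof

Give $N$ the Hermitian metric in which $T,W$ is a unitary frame. The
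splitting $A\oplus A'$ of the complex $dG(N,J)$ is then orthogonal, and so
are the monomials of $A$. Therefore $\hh$ is the harmonic space. If $G$ is
Green's operator, then $h=\dbar^*G$ satisfies $h\,dx=x$ and $h\,d(yx)=yx$.

\section{Extended Deformations}

\subsection{The extended Kuranishi space}

Let $R$ be the supercommutative ring of formal series in even variables
$t_0,\dots,t_5$ and odd variables $s_0,\dots,s_5$, with maximal ideal $\mm$.
All operations extend over $R$ by the sign rule. We write the general even
harmonic element as
\begin{align*}
\Gamma_1={}&t_0+s_2b+y(s_0+t_2b)+t_4xb+yxs_3b\\
&+a(s_1+t_1y+t_3x+s_4xb+s_5yx+t_5yxb).
\end{align*}
Up to non-zero constant factors these are the coordinates of \cite{Poon}.

We recall the definitions from \cite{Mer} \cite{Poon}. Kuranishi's recursion
gives the unique series $\Gamma$ without constant term such that
$\Gamma=\Gamma_1-\frac12h\bra{\Gamma}{\Gamma}$. The Chen vector field
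$\vec\partial$ is the derivation of $R$ for which $-\vec\partial\Gamma_1$ is
the harmonic part of $d\Gamma+\frac12\bra{\Gamma}{\Gamma}$. The extended
Kuranishi space $\ck$ is the zero set of $\vec\partial$ modulo the
distribution $\cd$ spanned by the commutators $[\vec\partial,Y]$ with vector
fields $Y$.

On the smooth part of $\ck$, put $d_\Gamma=d+\bra{\Gamma}{\cdot\,}$. The
product of two vector fields is defined by
\begin{equation}\label{circ}
(X\circ Y)\Gamma\equiv(X\Gamma)(Y\Gamma)\mod \operatorname{image}d_\Gamma .
\end{equation}

\subsection{Solution of the Maurer-Cartan equation}\label{solving}

For $f\in R\otimes A$, let $f_b,f_x,f_y$ denote left partial derivatives. If
$f$ is even, (\ref{model}) gives $\bra{f}{x}=af_y$ and $\bra{f}{y}=-af_x$.
Hence $\bra{f}{g}=a(f_yg_x-f_xg_y)$ for every $g$. In particular,
$d=\bra{yb}{\cdot\,}$. For an even $\Gamma\in R\otimes A$, put
$\Theta=yb+\Gamma$. Then
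\begin{equation}\label{key}
d_\Gamma g=a(\Theta_yg_x-\Theta_xg_y),\qquad
d\Gamma+\tfrac12\bra{\Gamma}{\Gamma}=a\,\Theta_y\Theta_x .
\end{equation}

Take $\Gamma=\Gamma_1+x\mu_1+yx\mu_2$, with $\mu_1\in R$ odd and
$\mu_2\in R$ even, and set
\[
\tau=1+t_2,\qquad q=s_0+\tau b,\qquad p=\mu_1+t_4b,\qquad r=\mu_2+s_3b.
\]
Modulo $a$ we have $\Theta\equiv t_0+s_2b+yq+xp+yxr$. Therefore
\begin{equation}\label{factor}
d\Gamma+\tfrac12\bra{\Gamma}{\Gamma}=a\,(q+xr)(p-yr).
\end{equation}

\begin{theorem}\label{smooth}
Kuranishi's solution is given by $\mu_1=t_4s_0/\tau$ and
$\mu_2=s_3s_0/\tau$. It satisfies the Maurer-Cartan equation. Hence
$\vec\partial=0$ and $\ck=\CC^{6|6}$.
\end{theorem}

\bproof With these values, $p=(t_4/\tau)q$ and $r=(s_3/\tau)q$. Both factors
in parentheses in (\ref{factor}) are then multiples of the odd element $q$,
and their product is zero. Since $h\,d\Gamma=\Gamma-\Gamma_1$, applying $h$
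to the Maurer-Cartan equation gives Kuranishi's equation. \eproof

\subsection{The associative product}\label{product}

From now on $\Gamma$ is the solution in Theorem \ref{smooth}. Vector fields
on $\ck$ act on $R\otimes A$ through $R$. Define an endomorphism $\varphi$
of the $R$-algebra $R\otimes A$ by
\[
\varphi(a)=a,\quad \varphi(x)=x,\quad
\varphi(b)=\Theta_y=b+\Gamma_y,\quad \varphi(y)=-\Theta_b=y-\Gamma_b.
\]
It is the identity modulo $\mm$, so it is invertible. The Legendre transform
of $\Gamma$ is
\[
C=\varphi^{-1}(\Gamma+\Gamma_y\Gamma_b).
\]

\begin{lemma}\label{legendre}
We have $d_\Gamma\varphi=\varphi d$. For each vector field $X$ on $\ck$, the
element $XC$ is $d$-closed and $\varphi(XC)=X\Gamma$.
\end{lemma}

\bproof Let $E$ be $\partial_y$, $\partial_b$ or a homogeneous $X$. It kills
$a$ and supercommutes with $\partial_x$ and $\partial_y$. By (\ref{key}),
\[
0=E(a\,\Theta_y\Theta_x)=\pm\, d_\Gamma(E\Theta).
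\]
Thus $\varphi(b)$, $\varphi(y)$ and $X\Gamma$ are $d_\Gamma$-closed. Also
$d_\Gamma a=0$ and $d_\Gamma x=a\Theta_y=\varphi(dx)$. So
$d_\Gamma\varphi=\varphi d$ holds on the generators, and hence everywhere.

The derivation $D=\varphi X\varphi^{-1}$ agrees with $X$ on $R$ and kills
$a$, $x$, $\varphi(b)$ and $\varphi(y)$. Therefore $Db=-D\Gamma_y$ and
$Dy=D\Gamma_b$. By the chain rule,
\[
D\Gamma=X\Gamma-(D\Gamma_y)\Gamma_b+(D\Gamma_b)\Gamma_y
=X\Gamma-D(\Gamma_y\Gamma_b).
\]
Thus $\varphi(XC)=D(\Gamma+\Gamma_y\Gamma_b)=X\Gamma$. As $X\Gamma$ is
$d_\Gamma$-closed, $XC$ is $d$-closed. \eproof

\begin{theorem}\label{frob}
Formula {\rm(\ref{circ})} defines a non-trivial weak Frobenius structure on
$\ck$. There are coordinates in which its structure constants are those of
$H(A)$.
\end{theorem}

\bproof Let $e_\alpha$ run through the basis (\ref{basis}), and let
$\sum u_\alpha e_\alpha$ be the harmonic part of $C$. Since
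$C\equiv\Gamma_1$ modulo $\mm^2$, the $u_\alpha$ are coordinates on $\ck$.
The element $\partial C/\partial u_\alpha$ is closed and has harmonic part
$e_\alpha$. By Lemma \ref{legendre},
\[
\frac{\partial\Gamma}{\partial u_\alpha}\equiv\varphi(e_\alpha)
\mod\operatorname{image}d_\Gamma ,
\]
and $\varphi$ induces an algebra isomorphism from $R\otimes H(A)$ onto
$H(R\otimes A,d_\Gamma)$. The latter is also the $d_\Gamma$-cohomology of
the full algebra $dG(N,J)$ over $R$, by Lemma \ref{qis} and the filtration
by powers of $\mm$. So (\ref{circ}) defines a product, and the fields
$\partial/\partial u_\alpha$ multiply as the classes $[e_\alpha]$ do in
$H(A)$. It is commutative, associative and unital. It is non-trivial
because $[a][y]\neq0$.

It remains to check the identity that defines a weak Frobenius manifold,
\[
\mathrm{Lie}_{X\circ Y}(\circ)=X\circ\mathrm{Lie}_Y(\circ)
+(-1)^{\tilde X\tilde Y}\,Y\circ\mathrm{Lie}_X(\circ).
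\]
The difference of its two sides is a tensor \cite{HM}. Every term vanishes
when $X$ and $Y$ are among the $\partial/\partial u_\alpha$, because the
structure constants are constant. \eproof

In the coordinates $(t,s)$ the structure functions do vary. For example,
along $s_0=0$ we have $d_\Gamma x=\tau ab+s_3axb$. This gives
\begin{equation}\label{entry}
\frac{\partial}{\partial s_1}\circ\frac{\partial}{\partial s_2}
=-\frac{s_3}{1+t_2}\,\frac{\partial}{\partial s_4},
\end{equation}
which is an entry of Poon's table, in our normalization.

\subsection{The four components}\label{four}

This section concerns only part 3 of Main Theorem I. The right side of
(\ref{factor}) equals $a(qp+yqr+xrp+yxr^2)$. Its harmonic part is
\[
a\bigl(s_0\mu_1+ys_0\mu_2+x\mu_1\mu_2+x(\mu_2t_4-s_3\mu_1)b
+yx\mu_2^2+2yx\mu_2s_3b\bigr).
\]
Insert the values of $\mu_1$ and $\mu_2$, but do not use $s_i^2=0$. The
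fourth term cancels. Up to non-zero constants and powers of $\tau$, the five
remaining terms of $\vec\partial$ are
\[
s_0^2t_4\frac{\partial}{\partial s_1},\quad
s_0^2s_3\frac{\partial}{\partial t_1},\quad
s_0^2s_3t_4\frac{\partial}{\partial t_3},\quad
s_0^2s_3^2\frac{\partial}{\partial s_5},\quad
s_0s_3^2\frac{\partial}{\partial t_5}.
\]
This is Poon's Chen field, apart from the $\partial/\partial s_5$ term,
which he omits and which affects nothing below.

Following him, read the coordinates as complex numbers with $|t_2|<1$, and
use their parity only to count dimensions. The zero set is then
$\{s_0=0\}\cup\{t_4=s_3=0\}$, and along it $\cd$ is the image of the
linearization of $\vec\partial$. On the first subspace only the last
coefficient can have a non-zero differential, a multiple of $s_3^2\,ds_0$.
On the second only the first two can, and these are multiples of
$s_0^2\,dt_4$ and $s_0^2\,ds_3$. We obtain the following table.
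\[
\begin{array}{|l|c|l|}\hline
\mbox{locus}&\cd&\mbox{quotient}\\\hline
s_0=0,\ s_3=0&0&\CC^{6|4}\\
s_0=0,\ s_3\neq0&\partial/\partial t_5&\{s_3\neq0\}\subset\CC^{5|5}\\
t_4=s_3=0,\ s_0=0&0&\CC^{5|4}\\
t_4=s_3=0,\ s_0\neq0&\partial/\partial t_1,\ \partial/\partial s_1&
\{s_0\neq0\}\subset\CC^{4|4}\\\hline
\end{array}
\]
These are the four components of \cite{Poon}; the third lies inside the
first.

Finally, we check that the product descends to the $\CC^{5|5}$ of the second
row. Let $I$ be the ideal $(a,b)$. When $s_0=0$ we have $\Gamma\in R+I$, so
$\Gamma_y\in I$, $\varphi(I)=I$ and $C\in R+I$. Hence $\{s_0=0\}$ is the
hyperplane on which the coordinate $u_\alpha$ attached to $y$ vanishes.
Moreover, $\partial\Gamma/\partial t_5=ayxb$, and $\varphi$ multiplies this
monomial by a unit. So $\partial/\partial t_5$ is proportional to the field
$\partial/\partial u_\alpha$ attached to $ayxb$. The basis classes other
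than $[y]$ span a subalgebra of $H(A)$, in which $[ayxb]$ spans an ideal.
The quotient therefore inherits a product with constant structure constants.
It is a weak Frobenius structure as before, and it is non-trivial by
(\ref{entry}). This completes the proof of Main Theorem I.

\section{The Mirror Image}\label{mirror}

A symplectic form $\Omega$ identifies vectors with 1-forms by
$V\mapsto\iota_V\Omega$. The Schouten bracket, carried over by this map,
makes the complex de Rham algebra a DGA, denoted by $dG(N,\Omega)$
\cite[2.3.5]{Mer}.

Write $\omega=\alpha+i\beta$ and $\rho=\delta+i\gamma$. Then
$d\gamma=-2\alpha\wedge\beta$, while $\alpha,\beta,\delta$ are closed. Of the
six products of two of these forms, only $\gamma\wedge\delta$ is not closed.
Hence the invariant symplectic forms are exactly
\[
\Omega=\xi\wedge\gamma+\eta\wedge\delta+k\,\xi\wedge\eta,
\]
where $k$ is real and $\xi,\eta$ is a basis of the real span of
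$\alpha,\beta$. Poon's family is the one with $k=0$.

\begin{theorem}
For every invariant symplectic form $\Omega$ there are quasi-isomorphisms of
DGAs
\[
dG(N,J)\longleftarrow A\longrightarrow dG(N,\Omega).
\]
\end{theorem}

\bproof Replacing $\delta$ by the closed form $\delta-k\xi$, we may assume
$k=0$. Write $d\gamma=c\,\xi\wedge\eta$, where $c\neq0$. Let
$E_\xi,E_\eta,E_\gamma,E_\delta$ be the frame dual to
$\xi,\eta,\gamma,\delta$. Its only non-zero Lie bracket is
$[E_\xi,E_\eta]=-cE_\gamma$. Contraction with $\Omega$ sends this frame to
$\gamma,\delta,-\xi,-\eta$. So the only non-zero bracket among these 1-forms
is $\bra{\gamma}{\delta}=c\xi$. Therefore
\[
(a,b,x,y)=(c\xi,\,\eta,\,\gamma,\,-\delta)
\]
satisfies (\ref{model}), and it identifies $A$ with the invariant part of
$dG(N,\Omega)$. Lemma \ref{qis} now applies to both arrows. \eproof

Merkulov's $F_\infty$ functor is defined on the derived category
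\cite[Theorem B]{Mer}, so quasi-isomorphic DGAs have isomorphic
$F_\infty$-manifolds. Thus $(N,\Omega)$ is a mirror image of $(N,J)$, which
is Main Theorem II.

\end{document}
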